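\documentclass[a4paper,10pt,leqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{lmodern,geometry,amsmath,amssymb,amsthm,hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theo}{Theorem}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}[prop]{Lemma}
\newtheorem{coro}[prop]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[prop]{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\EN}{\mathbb{E}_N}
\newcommand{\Conf}{\mathcal{C}}
\newcommand{\sineb}{\mathrm{Sine}_{\beta}}
\newcommand{\Fluct}{\mathrm{Fluct}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\hphi}{\widehat{\varphi}}
\newcommand{\normH}{\|\varphi\|_{H^{1/2}}}
\newcommand{\wt}[1]{\langle #1 \rangle}

\begin{document}
\title{A short proof of the CLT for linear statistics in the Sine-beta process}
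\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Lebl\'e's central limit theorem for the $\sineb$
process, valid for all $\beta>0$.

The theorem says that, for a compactly supported $\varphi$ of class $C^4$, the
centered linear statistic of $\varphi(\cdot/\ell)$ becomes Gaussian as
$\ell\to\infty$, with variance $\frac{2}{\beta}\normH^2$. Our argument needs only
three derivatives, and gives an error $O(1/\ell)$ on the characteristic function.

All we use about $\sineb$ is that it is the limit of the circular
$\beta$-ensemble. In that ensemble we apply one integration by parts formula to
two observables. The first is a rational function of the Stieltjes transform and
its conjugate, and gives a moment bound at every scale. The second gives the
differential equation of the Gaussian characteristic function.
\end{abstract}
\maketitle

\section{Introduction}

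\subsection{The Sine-beta process}
Fix $\beta>0$ and let $\T:=\R/2\pi\Z$. The \textit{circular $\beta$-ensemble} with
$N$ particles is the probability measure on $\T^N$ with density
\begin{equation}\label{def:rho}
\rho(\theta_1,\dots,\theta_N):=\frac{1}{Z_{N,\beta}}\prod_{j<m}|z_j-z_m|^{\beta},
\qquad z_j:=e^{i\theta_j},
\end{equation}
where $Z_{N,\beta}$ normalizes the total mass. It describes a \textit{log-gas} on
the unit circle at inverse temperature $\beta$. To look at it on the
\textit{microscopic} scale, we take the angles in $(-\pi,\pi]$ and form the point
configuration
\[
\Conf_N:=\sum_{j=1}^N\delta_{N\theta_j/2\pi}.
\]

Killip and Stoiciu \cite{KS09} proved that $\Conf_N$ converges in law, for the
vague topology, as $N\to\infty$. The limit is the $\sineb$ process, normalized to
have intensity $1$. It is the same process as the bulk limit of the Gaussian
$\beta$-ensemble constructed by Valk\'o and Vir\'ag \cite{VV09}, see
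\cite{Nak14,VV20}. Thus, if $\Conf$ has law $\sineb$,
\begin{equation}\label{eq:KS}
\int g\,d\Conf_N\implies\int g\,d\Conf\quad\text{as $N\to\infty$, for every
continuous, compactly supported $g$.}
\end{equation}
This is the only result on log-gases that we take from the literature.

\subsection{Main result: Gaussian fluctuations of linear statistics}

\subsubsection{Definitions}
Test functions are real-valued, continuous and compactly supported in $\R$.

\begin{defi}[Fluctuations at scale $\ell$]
Given a test function $\varphi$, a length $\ell>0$ and a configuration $\Conf$, we set
\[
\varphi_\ell(x):=\varphi(x/\ell),\qquad
\Fluct[\varphi_\ell](\Conf):=\int\varphi_\ell\,d\Conf-\int\varphi_\ell(x)\,dx.
\]
\end{defi}

\begin{defi}[The $H^{1/2}$ norm]
With $\hphi(\xi):=\frac{1}{2\pi}\int\varphi(x)e^{-i\xi x}dx$, we set
\begin{equation}\label{def:norm}
\normH^2:=\frac{1}{4\pi^2}\iint\left(\frac{\varphi(x)-\varphi(y)}{x-y}\right)^2dx\,dy
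=\int_\R|\xi|\,|\hphi(\xi)|^2d\xi.
\end{equation}
\end{defi}
The two expressions agree by Plancherel's formula in $y$, at fixed $h=x-y$, and the
identity $\int_\R|e^{i\xi h}-1|^2h^{-2}dh=2\pi|\xi|$.

\subsubsection{Statement of the result}
\begin{theo}[CLT under $\sineb$]\label{theo:main}
Let $\beta>0$, let $\varphi$ be a test function of class $C^3$, and put
$\sigma^2:=\frac{2}{\beta}\normH^2$. Let $\Conf$ have law $\sineb$. There is a
constant $C$, depending only on $\beta$ and $\varphi$, such that for all $\ell>0$
and $t\in\R$
\begin{equation}\label{eq:main}
\left|\E\left[e^{it\Fluct[\varphi_\ell](\Conf)}\right]-e^{-\sigma^2t^2/2}\right|
\leq\frac{C(|t|+t^2)}{\ell}.
\end{equation}
In particular, as $\ell\to\infty$, $\Fluct[\varphi_\ell](\Conf)$ converges in law to
a centered Gaussian variable of variance $\sigma^2$.
\end{theo}

For $\varphi$ of class $C^4$, the last assertion is \cite[Theorem 1]{Leb21}. The
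same estimates give the following complement, which plays no part in the proof of
Theorem~\ref{theo:main}.

\begin{coro}[Less regular test functions]\label{coro:H1}
The convergence in law in Theorem~\ref{theo:main} holds for every test function in
the Sobolev space $H^1(\R)$, and in particular for Lipschitz test functions.
\end{coro}

\subsubsection{Notation}
We write $\EN$ for the expectation under \eqref{def:rho} and $\partial_j$ for
$\partial/\partial\theta_j$, and we put $\gamma:=\frac{2}{\beta}-1$. The relation
$a\preceq b$ means $|a|\leq Cb$, where $C$ may depend on $\beta$ and, once a test
function has been fixed, on $\varphi$. It never depends on $N$, $\ell$, $t$, or the
parameters $w,K,L$ introduced below.

\subsection{Strategy of the proof and relation to earlier work}

\subsubsection{Strategy}
We prove \eqref{eq:main} for $\Conf_N$, with a constant independent of $N$, and let
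$N\to\infty$ at fixed $\ell$. Let $u$ be the centered Stieltjes transform of the
particles at a point $w$ of the unit disk. Integration by parts gives the
\textit{loop equation}, which computes $\EN[u(N+u)F]$ for any observable $F$, up to
a correction involving the derivative of $u$. We use it twice.
\begin{enumerate}
\item With $F=u\bar u^2/(N+u)$, the main term is $\EN|u|^4$. The denominator is
harmless, because the real part of $N+u$ is a sum of positive terms that controls
all the derivatives of $u$ which occur. This gives
$\EN|u|^4\preceq(1-|w|)^{-4}$ at once, for all $N$ and $w$.
\item With $F=e^{itX}$, where $X$ is the fluctuation, we find the differential
equation of the Gaussian characteristic function, up to two error terms. By
rotation invariance each error is an orthogonal series, and the first step shows
that it is $O(1/\ell)$ in $L^2$.
\end{enumerate}

\subsubsection{Earlier work}
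Lebl\'e's proof \cite{Leb21} takes place in infinite volume. It combines the DLR
equations of \cite{DHLM21} with discrepancy estimates and a transport map.

The closest proof to ours is that of Lambert \cite{Lam21}, for test functions of
class $C^{3+\alpha}$, which also starts from the loop equation on the circle. There
the error terms are bounded under tilted measures, using rigidity estimates derived
from large deviations of the maximum of the counting function. This costs powers of
$\log N$, so one cannot send $N\to\infty$ at fixed $\ell$. The result is instead
transferred to $\sineb$ through the quantitative coupling of \cite{VV20}. Our bounds
lose no logarithm, and we need no tilting, rigidity estimate or coupling.

For $\beta\leq2$, Gorbunov \cite{Gor25} reaches the class $H^{1/2}$ through an
expansion in Jack polynomials; for $\beta=2$ see also \cite{Sos00}. For $\beta<2$,
Bufetov and Gorbunov \cite{BG26} find a nonzero correction of order $1/\ell$ in the
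Laplace transform, which matches the rate in \eqref{eq:main}. The proofs in
\cite{Leb21,Lam21,Gor25} go through exponential moments, about which our argument
says nothing.

Most of our tools are borrowed. The use of loop equations to prove central limit
theorems goes back to Johansson \cite{Joh98}. Our second step is Stein's method in
its characteristic function form. Stein's method was applied to the power sums of
the circular ensemble by Webb \cite{Web16}, and to ensembles on the line by Lambert,
Ledoux and Webb \cite{LLW19}. Chhaibi and Najnudel \cite{CN18} obtained variance
bounds for $\sineb$ by letting $N\to\infty$ in bounds on power sums, which they took
from the Jack polynomial computations of \cite{JM15}.

The idea that loop equations alone imply an optimal local law, down to the
microscopic scale, is due to Bourgade, Mody and Pain \cite{BMP22}. Versions for
$\sineb$ are proven by Bourgade and Huang \cite{BH26} and by Bourgade, Sodin and
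Zeitouni \cite{BSZ26}, who also obtain Laplace transform asymptotics and asymptotic
normality for the logarithmic potential. Proposition~\ref{prop:apriori} is a
circular, fourth moment analogue of these local laws. In \cite{BMP22}, equations for
polynomial observables are combined and a stability lemma is then applied. Dividing
the observable by $N+u$ replaces both steps. This shortcut, together with the use of
orthogonality to pass from a single moment bound to the CLT, is what the present
note adds.

\subsubsection{Plan of the paper}
\begin{itemize}
\item Section~\ref{sec:loop} states the loop equation and the orthogonality relations.
\item Section~\ref{sec:apriori} proves the moment bound, which is the key step.
\item Section~\ref{sec:proof} deduces Theorem~\ref{theo:main}.
\item Section~\ref{sec:aux} contains two routine computations and the proof of
Corollary~\ref{coro:H1}.
\end{itemize}

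\section{The loop equation}\label{sec:loop}

\subsection{Power sums and their generating functions}
\begin{defi}[Power sums]
For $k\geq1$ we set
\[
p_k:=\sum_{j=1}^Nz_j^k,\qquad q_k:=\sum_{m=1}^{k-1}p_mp_{k-m}+\gamma kp_k,\qquad
p_{-k}:=\overline{p_k},\qquad q_{-k}:=\overline{q_k}.
\]
\end{defi}

\begin{defi}[The Stieltjes transform]
For a complex number $w$ with $|w|<1$, we set $h_j:=\frac{wz_j}{1-wz_j}$ and
\[
u:=\sum_{j=1}^Nh_j=\sum_{k\geq1}p_kw^k,\qquad
v:=\sum_{j=1}^Nh_j(1+h_j)=\sum_{k\geq1}kp_kw^k,\qquad
D:=\sum_{j=1}^Nh_j\partial_j.
\]
\end{defi}
Note that $1+h_j=(1-wz_j)^{-1}$, that $\partial_jh_j=ih_j(1+h_j)$, and that
$u^2+\gamma v=\sum_{k\geq1}q_kw^k$.

\subsection{Integration by parts}
\begin{lem}[Loop equation]\label{lem:loop}
Let $F:\T^N\to\mathbb{C}$ be of class $C^1$. For $|w|<1$,
\begin{equation}\label{eq:loop}
\EN\left[\left(u(N+u)+\gamma v\right)F\right]=\frac{2i}{\beta}\,\EN[DF],
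\end{equation}
and for every integer $k\neq0$,
\begin{equation}\label{eq:loopk}
\EN\left[(Np_k+q_k)F\right]
=\frac{2i}{\beta}\sgn(k)\,\EN\Big[\sum_{j=1}^Nz_j^k\,\partial_jF\Big].
\end{equation}
\end{lem}
This is classical. The computation is recalled in Section~\ref{sec:proofloop}.

\subsection{Orthogonality}
A continuous function $Y$ on $\T^N$ has \textit{degree} $k$ if adding $\alpha$ to all
the angles multiplies $Y$ by $e^{ik\alpha}$. For instance, $p_k$, $q_k$ and
$p_mp_{k-m}$ have degree $k$. The density \eqref{def:rho} is invariant under these
rotations, so functions of different degrees are orthogonal. Hence, if $Y_k$ has
degree $k$ and $\sum_kY_k$ converges uniformly,
\begin{equation}\label{eq:orth}
\EN\Big|\sum_kY_k\Big|^2=\sum_k\EN|Y_k|^2.
\end{equation}

\section{A priori bounds}\label{sec:apriori}

\subsection{The Stieltjes transform}
\begin{prop}[Fourth moment bound]\label{prop:apriori}
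For all $N\geq1$ and $|w|<1$,
\begin{equation}\label{eq:apriori}
\left(\EN|u|^4\right)^{1/4}\leq\frac{2|\gamma|+4/\sqrt{\beta}}{1-|w|}.
\end{equation}
\end{prop}
\begin{proof}
Put $\delta:=1-|w|$, $S:=N+u=\sum_j(1-wz_j)^{-1}$ and $T:=\sum_j|1-wz_j|^{-2}$.
Summing the identity $2\re\frac{1}{1-a}=1+\frac{1-|a|^2}{|1-a|^2}$ over $a=wz_j$ gives
\[
2\re S=N+(1-|w|^2)\,T\geq N+\delta T.
\]
Thus $\re S\geq N/2$, so $S\neq0$ and $|u|=|S-N|\leq|S|$. Also $T\leq2|S|/\delta$.
Since $|h_j|\leq1/\delta$ and
$|\partial_ju|=|\partial_j\bar u|=|h_j(1+h_j)|\leq|1-wz_j|^{-2}$, we have the
deterministic bounds
\begin{equation}\label{eq:ward}
|u|\leq|S|,\qquad|v|\leq\frac{2|S|}{\delta},\qquad
|Du|,\ |D\bar u|\leq\frac{2|S|}{\delta^2}.
\end{equation}

Now take $F:=u\bar u^2/S$, which is smooth on $\T^N$. Then $uSF=|u|^4$, and
\eqref{eq:ward} gives
\[
|vF|\leq\frac{2|u|^3}{\delta},\qquad
|DF|=\left|\frac{\bar u^2Du+2u\bar u\,D\bar u}{S}-\frac{u\bar u^2Du}{S^2}\right|
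\leq\frac{8|u|^2}{\delta^2}.
\]
The loop equation \eqref{eq:loop} therefore yields
\[
\EN|u|^4\leq\frac{2|\gamma|}{\delta}\,\EN|u|^3+\frac{16}{\beta\delta^2}\,\EN|u|^2.
\]
The number $M:=\delta(\EN|u|^4)^{1/4}$ is finite because $u$ is bounded. By
H\"older's inequality it satisfies $M^4\leq2|\gamma|M^3+\frac{16}{\beta}M^2$, whence
$M\leq2|\gamma|+4/\sqrt{\beta}$.
\end{proof}

\subsection{The power sums}
\begin{coro}[Bounds on $p_k$ and $q_k$]\label{coro:sums}
For all $N\geq1$ and all real $K\geq1$,
\begin{equation}\label{eq:partial}
\sum_{0<|k|\leq K}\EN|p_k|^2\preceq K^2,\qquad
\sum_{0<|k|\leq K}\EN|q_k|^2\preceq K^4.
\end{equation}
Consequently, for all real $L\geq1$, with $\wt{k}:=1+|k|/L$,
\begin{equation}\label{eq:weighted}
\sum_{k\neq0}\wt{k}^{-4}\,\EN|p_k|^2\preceq L^2,\qquad
\sum_{k\neq0}\wt{k}^{-6}\,\EN|q_k|^2\preceq L^4.
\end{equation}
\end{coro}
\begin{proof}
By conjugation it suffices to sum over $k\geq1$. Take $w=e^{-1/K}$, so that
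$1-w\geq\frac{1}{2K}$ and $w^{2k}\geq e^{-2}$ for $k\leq K$. Applying
\eqref{eq:orth} to the power series of $u$ and of $u^2$, and then
\eqref{eq:apriori}, we get
\[
\sum_{1\leq k\leq K}\EN|p_k|^2\leq e^2\,\EN|u|^2\preceq K^2,\qquad
\sum_{1\leq k\leq K}\EN|q_k-\gamma kp_k|^2\leq e^2\,\EN|u|^4\preceq K^4.
\]
The first bound also gives $\sum_{1\leq k\leq K}\EN|\gamma kp_k|^2\preceq K^4$, and
\eqref{eq:partial} follows.

On the block $(n-1)L<|k|\leq nL$, where $n\geq1$, we have $\wt{k}\geq n$. So the two
sums in \eqref{eq:weighted} are respectively $\preceq\sum_nn^{-4}(nL)^2\preceq L^2$
and $\preceq\sum_nn^{-6}(nL)^4\preceq L^4$.
\end{proof}

\section{Proof of the central limit theorem}\label{sec:proof}

\subsection{The test function on the circle}\label{sec:circle}
Fix $\varphi$ and $\ell$, and set
\[
L:=\frac{N}{2\pi\ell},\qquad\wt{k}:=1+\frac{|k|}{L}.
\]
We take $N$ so large that $L\geq1$ and $\varphi(L\,\cdot)$ is supported in
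$(-\pi,\pi)$. Let $f$ be the function on $\T$ equal to $\varphi(L\theta)$ for
$\theta\in(-\pi,\pi]$. Its Fourier coefficients are $a_k=L^{-1}\hphi(k/L)$. In
particular $Na_0=\int\varphi_\ell(x)\,dx$, so that
\begin{equation}\label{def:X}
X:=\Fluct[\varphi_\ell](\Conf_N)=\sum_{j=1}^Nf(\theta_j)-Na_0=\sum_{k\neq0}a_kp_k.
\end{equation}
We also set $g(\theta):=\sum_ki\sgn(k)a_ke^{ik\theta}$. The Fourier coefficients of
the product $gf'$ are
\begin{equation}\label{def:b}
b_m:=\sum_{k\in\Z}\sgn(k)\,(k-m)\,a_ka_{m-k},\qquad\text{and in particular}\quad
b_0=\sum_{k\in\Z}|k|\,|a_k|^2.
\end{equation}

\begin{lem}[Fourier coefficients]\label{lem:fourier}
We have $a_k\preceq L^{-1}\wt{k}^{-3}$ and $b_m\preceq\wt{m}^{-2}$. Moreover,
$\sigma_N^2:=\frac{2}{\beta}b_0$ tends to $\sigma^2$ as $N\to\infty$ with $\ell$ fixed.
\end{lem}
The elementary proof is in Section~\ref{sec:prooffourier}. Since $|p_k|\leq N$ and
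$q_k\preceq N^2|k|$, the lemma shows that all the series in this section converge
absolutely and uniformly for fixed $N$.

\subsection{Characteristic function I. The loop equation}
We apply \eqref{eq:loopk} to $F=e^{itX}$, for which $\partial_jF=itf'(\theta_j)F$.
Multiplying by $a_k/N$ and summing over $k\neq0$, we obtain
\begin{equation}\label{eq:stein}
\EN\left[(X+R)\,e^{itX}\right]=it\,\EN\left[\Gamma\,e^{itX}\right],
\end{equation}
where
\[
R:=\frac{1}{N}\sum_{k\neq0}a_kq_k,\qquad
\Gamma:=\frac{2}{\beta N}\sum_{j=1}^Ng(\theta_j)f'(\theta_j)
=\sigma_N^2+\frac{2}{\beta N}\sum_{m\neq0}b_mp_m.
\]

\subsection{Characteristic function II. The error terms}
By \eqref{eq:orth}, Lemma~\ref{lem:fourier} and \eqref{eq:weighted},
\begin{align*}
\EN|R|^2&\preceq\frac{1}{N^2L^2}\sum_{k\neq0}\wt{k}^{-6}\,\EN|q_k|^2
\preceq\frac{L^2}{N^2},\\
\EN|\Gamma-\sigma_N^2|^2&\preceq\frac{1}{N^2}\sum_{m\neq0}\wt{m}^{-4}\,\EN|p_m|^2
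\preceq\frac{L^2}{N^2}.
\end{align*}
Recall that $L/N=1/(2\pi\ell)$. The characteristic function
$\psi(t):=\EN[e^{itX}]$ has derivative $i\,\EN[Xe^{itX}]$, so \eqref{eq:stein} gives
\begin{equation}\label{eq:ode}
\left|\psi'(t)+\sigma_N^2t\,\psi(t)\right|
\leq\EN|R|+|t|\,\EN|\Gamma-\sigma_N^2|\preceq\frac{1+|t|}{\ell}.
\end{equation}

\subsection{Conclusion}
Since $\psi(0)=1$, we deduce from \eqref{eq:ode} that
\[
\psi(t)-e^{-\sigma_N^2t^2/2}
=\int_0^te^{-\sigma_N^2(t^2-s^2)/2}\left(\psi'(s)+\sigma_N^2s\,\psi(s)\right)ds
\preceq\frac{|t|+t^2}{\ell}.
\]
Let $N\to\infty$ with $\ell$ and $t$ fixed. Then $\sigma_N^2\to\sigma^2$ by
Lemma~\ref{lem:fourier}, and $\psi(t)\to\E[e^{it\Fluct[\varphi_\ell](\Conf)}]$ by
\eqref{eq:KS}. This proves \eqref{eq:main}. The convergence in law as
$\ell\to\infty$ follows from L\'evy's continuity theorem, and
Theorem~\ref{theo:main} is proven. \qed

\section{Auxiliary proofs}\label{sec:aux}

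\subsection{Proof of Lemma \ref{lem:loop}}\label{sec:proofloop}
When the other angles are fixed and distinct, $\rho$ is an absolutely continuous
function of $\theta_j\in\T$, with
\[
\partial_j\rho=\frac{\beta}{2}\,\rho\sum_{m\neq j}\cot\frac{\theta_j-\theta_m}{2}.
\]
This derivative is integrable on $\T^N$, because its singularities are at worst of
order $|z_j-z_m|^{\beta-1}$ and $\beta>0$. Hence $\sum_j\partial_j(h_jF\rho)$ has
integral zero, that is,
\begin{equation}\label{eq:ibp}
\EN\Big[DF+ivF+\frac{\beta}{2}F\sum_{j<m}(h_j-h_m)\cot\frac{\theta_j-\theta_m}{2}\Big]=0.
\end{equation}
Since $\cot\frac{\theta_j-\theta_m}{2}=i\,\frac{z_j+z_m}{z_j-z_m}$, we have
\[
(h_j-h_m)\cot\frac{\theta_j-\theta_m}{2}=\frac{iw(z_j+z_m)}{(1-wz_j)(1-wz_m)}
=ih_j(1+h_m)+ih_m(1+h_j).
\]
The sum over $j<m$ is thus $i\sum_{j\neq m}h_j(1+h_m)=i\left(u(N+u)-v\right)$.
Inserting this in \eqref{eq:ibp} and multiplying by $2i/\beta$ gives \eqref{eq:loop}.

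For fixed $F$, both sides of \eqref{eq:loop} are power series in $w$, and
$h_j=\sum_{k\geq1}z_j^kw^k$. Comparing coefficients gives \eqref{eq:loopk} for
$k\geq1$. Applying this to $\bar F$ and conjugating gives it for $k\leq-1$. \qed

\subsection{Proof of Lemma \ref{lem:fourier}}\label{sec:prooffourier}
As $\varphi$ is of class $C^3$ with compact support,
$\hphi(\xi)\preceq(1+|\xi|)^{-3}$. This gives $a_k\preceq L^{-1}\wt{k}^{-3}$, and
hence $ka_k\preceq\wt{k}^{-2}$. Using $\wt{m}^2\leq2\wt{k}^2+2\wt{m-k}^2$ in
\eqref{def:b}, we find
\[
\wt{m}^2|b_m|\preceq\frac{1}{L}\sum_{k\in\Z}
\frac{\wt{k}^2+\wt{m-k}^2}{\wt{k}^3\,\wt{m-k}^2}
\leq\frac{2}{L}\sum_{k\in\Z}\wt{k}^{-2}\leq\frac{2(1+2L)}{L}\leq6.
\]
Finally, $b_0=\frac{1}{L}\sum_k|k/L|\,|\hphi(k/L)|^2$ is a Riemann sum of mesh $1/L$
for the last integral in \eqref{def:norm}. The integrand is continuous and
$\preceq(1+|\xi|)^{-5}$, so $b_0\to\normH^2$ as $L\to\infty$. \qed

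\subsection{Proof of Corollary \ref{coro:H1}}
Fix a bounded interval $I$. In this proof the implicit constants depend only on
$\beta$ and $I$. We claim that, for every test function $\varphi\in H^1(\R)$
supported in $I$ and every $\ell>0$,
\begin{equation}\label{eq:var}
\E\left[\Fluct[\varphi_\ell](\Conf)^2\right]\preceq
\|\varphi\|_{H^1}^2:=\int(1+\eta^2)\,|\hphi(\eta)|^2d\eta.
\end{equation}
Choose a smooth, compactly supported $\chi$ equal to $1$ on $I$. Then
$\hphi=\widehat{\chi}*\hphi$, and the Cauchy--Schwarz inequality gives
\[
|\hphi(\xi)|^2\preceq\int(1+|\xi-\eta|)^{-4}\,|\hphi(\eta)|^2d\eta.
\]
If $n-1\leq|k/L-\eta|<n$, then $|k|\leq L(n+|\eta|)$. Hence, by \eqref{eq:partial},
\[
\sum_{k\neq0}(1+|k/L-\eta|)^{-4}\,\EN|p_k|^2
\preceq\sum_{n\geq1}n^{-4}L^2(n+|\eta|)^2\preceq L^2(1+\eta^2).
\]
Formula \eqref{def:X} remains valid, since the Fourier series of a function in
$H^1(\T)$ converges absolutely. By \eqref{eq:orth} and the last two displays,
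\[
\EN[X^2]=L^{-2}\sum_{k\neq0}|\hphi(k/L)|^2\,\EN|p_k|^2\preceq\|\varphi\|_{H^1}^2,
\]
and \eqref{eq:var} follows from \eqref{eq:KS} and Fatou's lemma.

Now let $\varphi^{\varepsilon}$ be mollifications of $\varphi$, all supported in one
bounded interval. They converge to $\varphi$ in $H^1$, hence in $H^{1/2}$. By
\eqref{eq:var}, the characteristic functions of $\Fluct[\varphi_\ell](\Conf)$ and
$\Fluct[\varphi^{\varepsilon}_\ell](\Conf)$ differ by
$\preceq|t|\,\|\varphi-\varphi^{\varepsilon}\|_{H^1}$, uniformly in $\ell$. We apply
Theorem~\ref{theo:main} to $\varphi^{\varepsilon}$, let $\ell\to\infty$, and then let
$\varepsilon\to0$. \qed

\end{document}
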